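# A short proof that planar wheel-like bricks are odd wheels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Xue proved the conjecture of Lucchesi and Murty that every planar wheel-like brick is an odd wheel. We give a short proof from textbook tools. Deleting the hub of a wheel-like brick leaves a minimally factor-critical graph. Every ear in an odd ear decomposition of this graph therefore has an inner vertex, and planarity then forces the graph to be a single cycle. As a complement, we show that a brick $G$, planar or not, is wheel-like with hub $h$ if and only if $G-h$ is minimally factor-critical.

## 1. Introduction

Graphs are finite and loopless, and may have multiple edges. A connected graph with at least one edge is *matching covered* if every edge lies in a perfect matching. For a vertex set $X$, the *cut* $\partial(X)$ is the set of edges with exactly one end in $X$. It is *trivial* if $X$ or its complement is a single vertex, and *tight* if every perfect matching contains exactly one of its edges. A *brick* is a nonbipartite matching covered graph in which every tight cut is trivial.

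An edge $e$ of a matching covered graph $G$ is *removable* if $G-e$ is matching covered. A pair $\{e,e'\}$ is a *removable doubleton* if $G-e-e'$ is matching covered but neither $G-e$ nor $G-e'$ is. Removable edges and removable doubletons are the *removable classes*. A brick is *wheel-like with hub $h$* if every removable class contains an edge incident with the vertex $h$. An *odd wheel with hub $h$* consists of an odd cycle and a further vertex $h$ joined to every vertex of the cycle.

**Theorem A** (Lu and Xue [10]). *Let $G$ be a planar brick that is wheel-like with hub $h$. Then $G$ is an odd wheel with hub $h$, and all multiple edges of $G$ are incident with $h$.*

### Previous work

Lucchesi and Murty [11] conjectured that planar wheel-like bricks are odd wheels, and asked for a characterization of all wheel-like bricks. The proof of Theorem A in [10] is the only earlier one we know of. It is an induction that relies on four structural theorems:

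- every brick has at least $\Delta$ removable classes, where $\Delta$ is its maximum degree [1];
- every nonsolid brick has a robust cut [2];
- every simple planar solid brick is an odd wheel [3];
- with three exceptions, every simple near-bipartite brick has two nonadjacent removable edges [11, Theorem 9.17].

It also requires a case analysis of the splicings of two odd wheels and an inspection of bricks on six vertices. Building on those methods, He, Lu and Xue [6] showed that every wheel-like brick arises by splicing odd wheels, up to multiple edges, in a prescribed manner.

### What is new

Our proof of Theorem A uses none of those four theorems and no lemma of [10]. It involves no splicing and no inspection of small graphs, and multiple edges need no separate reduction.

A graph $H$ is *factor-critical* if $H-v$ has a perfect matching for every vertex $v$. It is *minimally factor-critical* if, in addition, $H-f$ is not factor-critical for any edge $f$. The proof has two new steps.

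1. If $G$ is wheel-like with hub $h$, then $G-h$ is minimally factor-critical (Lemma 2).
2. If $G$ is planar and 3-connected and $G-h$ is minimally factor-critical, then $G-h$ is an odd cycle (Lemma 3).

The first step uses a known property of removable classes (Lemma 1), which we prove in full.

The proof of Theorem A is complete at the end of Section 3. Section 4 adds the converse of the first step, which gives the following characterization. To our knowledge it is also new.

**Theorem B.** *A brick $G$ is wheel-like with hub $h$ if and only if $G-h$ is minimally factor-critical.*

## 2. Textbook tools

An *odd ear decomposition* of $H$ is an expression $H=P_0\cup P_1\cup\dots\cup P_r$ as a union of edge-disjoint subgraphs of the following form. The first, $P_0$, is an odd cycle. For $i\ge1$, the *ear* $P_i$ is a path of odd length that meets $P_0\cup\dots\cup P_{i-1}$ exactly in its two ends.

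Apart from elementary plane topology, the proof of Theorem A uses three facts.

**(F1)** A graph has a perfect matching if and only if deleting any vertex set $S$ leaves at most $|S|$ odd components (Tutte [12]).

**(F2)** A brick $G$ is 3-connected, and $G-u-v$ has a perfect matching for any two distinct vertices $u,v$. This is the elementary direction of the characterization of bricks in [5].

**(F3)** Every 2-connected factor-critical graph has an odd ear decomposition, and every graph with an odd ear decomposition is factor-critical (Lovász [7]; Lovász and Plummer [9, Section 5.5]).

## 3. Proof of Theorem A

An edge $e$ *depends on* an edge $f$ if every perfect matching containing $e$ also contains $f$. The following lemma and the ideas of its proof are due to Lovász [8] and to Carvalho, Lucchesi and Murty [1].

**Lemma 1.** *For every edge $f$ of a brick $G$, there is a removable class all of whose edges depend on $f$.*

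*Proof.* Write $\mathcal M(g)$ for the set of perfect matchings containing an edge $g$. Among the edges $e$ with $\mathcal M(e)\subseteq\mathcal M(f)$, choose one with $\mathcal M(e)$ minimal under inclusion, and put
$$R=\{g\in E(G):\mathcal M(g)=\mathcal M(e)\}.$$
All edges of $R$ depend on $f$. By minimality, every edge outside $R$ lies in a perfect matching that avoids $e$, and hence avoids all of $R$.

It suffices to show that $|R|\le2$. In that case $G-R$ is connected by (F2), and so is matching covered. If $R=\{e,e'\}$, then neither $G-e$ nor $G-e'$ is matching covered, because $e$ and $e'$ depend on each other. Thus $R$ is a removable class.

*Claim. If $e'\in R\setminus\{e\}$, then $E(G)\setminus\{e,e'\}$ is a cut.*

Let $e'=uv$. The graph $G-e-u-v$ has even order and no perfect matching. By (F1) and parity, there is a set $S\supseteq\{u,v\}$ such that $G-e-S$ has at least $k=|S|$ odd components. Let $K_1,\dots,K_k$ be the vertex sets of $k$ of them, and let $U$ be their union.

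Let $M$ be any perfect matching of $G$. It contains both of $e,e'$ or neither; put $\varepsilon=1$ or $\varepsilon=0$ accordingly. Let $a$ be the number of edges of $M\setminus\{e\}$ between $U$ and $S$. Then
$$k\ \le\ \sum_{i=1}^k|M\cap\partial(K_i)|\ \le\ a+2\varepsilon\ \le\ k .$$
The first inequality holds because each $|K_i|$ is odd. The second holds because every edge other than $e$ that leaves $K_i$ ends in $S$, and $e$ is counted at most twice. The third counts vertices of $S$, two of which are the ends of $e'$. So all three are equalities, for every $M$.

- By the first equality, each $\partial(K_i)$ is tight. Since $G$ is a brick and $|S|\ge2$, each $K_i$ is a single vertex.
- By the second, applied to a matching containing $e$, both ends of $e$ lie in $U$.
- By the third, and because every edge lies in some $M$, every edge other than $e'$ that meets $S$ has its other end in $U$.

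Thus $e$ lies within $U$, the edge $e'$ lies within $S$, and every other edge meeting $S\cup U$ joins $S$ to $U$. As $G$ is connected, $V(G)=S\cup U$. Hence $\partial(S)=E(G)\setminus\{e,e'\}$, which proves the claim.

Suppose that $R$ contains three distinct edges $e,e',e''$. The symmetric difference of the cuts $E(G)\setminus\{e,e'\}$ and $E(G)\setminus\{e,e''\}$ is again a cut, and it equals $\{e',e''\}$. This contradicts 3-connectivity. ∎

**Lemma 2.** *If a brick $G$ is wheel-like with hub $h$, then $H=G-h$ is minimally factor-critical.*

*Proof.* By (F2), $H$ is factor-critical. Let $f$ be an edge of $H$. The removable class given by Lemma 1 contains an edge $hv$, and this edge depends on $f$. So $H-f-v$ has no perfect matching, and $H-f$ is not factor-critical. ∎

**Lemma 3.** *Let $h$ be a vertex of a 3-connected planar graph $G$. If $H=G-h$ is minimally factor-critical, then $H$ is an odd cycle.*

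*Proof.* The graph $H$ is 2-connected. It is also simple, since deleting one of two parallel edges preserves factor-criticality. By (F3), it has an odd ear decomposition $P_0\cup\dots\cup P_r$. Write $H_i=P_0\cup\dots\cup P_i$. Minimality gives:

> $(*)$ In every odd ear decomposition of $H$, every ear has an inner vertex.

Indeed, if an ear were a single edge $f$, omitting it would leave an odd ear decomposition of $H-f$. Then $H-f$ would be factor-critical by (F3).

Suppose that $r\ge1$. Then $H_1$ consists of three internally disjoint paths between the ends of $P_1$: the ear $P_1$, an even arc of $P_0$, and an odd arc of $P_0$. The even arc has an inner vertex, and so does $P_1$ by $(*)$. So does the odd arc, because exchanging it with $P_1$ gives another odd ear decomposition of $H$.

Draw $G$ in the plane with $h$ on the outer face. The outer face of $H_1$ is bounded by a cycle $C$ formed by two of the three paths. The vertex $h$ lies outside $C$, and the inner vertices of the third path lie strictly inside $C$.

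Let $i\ge1$ be least such that $H_i$ contains every vertex strictly inside $C$. Some vertex $v$ strictly inside $C$ has degree two in $H_i$. If $i=1$, take an inner vertex of the third path. If $i>1$, take a vertex strictly inside $C$ that is not in $H_{i-1}$; it is an inner vertex of $P_i$.

The vertex $v$ has degree at least three in $G$, and it is not adjacent to $h$, since $C$ separates them. So $v$ is an end of an ear $P_j$ with $j>i$. By $(*)$, the neighbour $w$ of $v$ on $P_j$ is an inner vertex of $P_j$. Hence $w$ is not in $H_i$, and in particular not on $C$. Being adjacent to $v$, it lies strictly inside $C$. This contradicts the choice of $i$.

Therefore $r=0$ and $H=P_0$. ∎

*Proof of Theorem A.* By (F2) and Lemmas 2 and 3, $G-h$ is an odd cycle. In particular, every multiple edge of $G$ is incident with $h$. Each vertex of the cycle has at least three neighbours in $G$, so it is adjacent to $h$. ∎

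## 4. Complement: the converse of Lemma 2

This section is not needed for Theorem A. It uses two further standard facts.

**(F4)** Allow an ear also to be an odd cycle that meets the earlier part of the decomposition in exactly one vertex. Every graph with such a decomposition is factor-critical. Conversely, every edge of a factor-critical graph lies on the initial cycle $P_0$ of such a decomposition ([7]; [9, Section 5.5]).

The second fact is a form of Edmonds' blossom shrinking [4]. For an odd cycle $Q$ in a graph $J$, let $J/Q$ be obtained by contracting $V(Q)$ to one vertex $z$, deleting loops and keeping parallel edges.

**(F5)** (a) If $J/Q$ is factor-critical, then so is $J$. (b) If $v\notin V(Q)$, and both $J-V(Q)$ and $J-v$ have perfect matchings, then so does $J/Q-v$.

Part (a) holds because deleting any one vertex of $Q$ leaves a path with a perfect matching. For (b), let $M$ and $N$ be perfect matchings of $J-V(Q)$ and $J-v$. Starting at $v$, follow edges of $M$ and $N$ alternately until $Q$ is first reached, and switch $M$ along this path.

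**Lemma 4.** *For every edge $f$ of a minimally factor-critical graph $H$, there is a vertex $v$ of degree two in $H$ such that $H-f-v$ has no perfect matching.*

*Proof.* We use induction on $|V(H)|$. Take a decomposition as in (F4) with $f$ on $P_0$. If $H=P_0$ and $f=ab$, let $v$ be the neighbour of $a$ other than $b$.

Otherwise, consider the last ear. By minimality it is not a single edge, so it has two adjacent inner vertices $p,q$. Both have degree two in $H$, and $pq\ne f$. We are done unless $H-f-p$ and $H-f-q$ have perfect matchings $M_p$ and $M_q$. In that case their symmetric difference contains an alternating $p$–$q$ path of even length. With the edge $pq$, this path forms an odd cycle $Q$ in $H-f$. Moreover, $M_p$ restricts to a perfect matching $M$ of $H-f-V(Q)$.

The matching $M$ and (F5b) show that $H/Q$ is factor-critical. For every edge $g\notin E(Q)$, the graph $(H-g)/Q$ is not factor-critical, by (F5a) and the minimality of $H$. Hence $Q$ has no chord, $f$ is an edge of $H/Q$, and $H/Q$ is minimally factor-critical.

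By induction, $H/Q$ has a vertex $v$ of degree two such that $H/Q-f-v$ has no perfect matching. The matching $M$ shows that $v\ne z$. So $v$ has degree two in $H$. By (F5b), applied to $J=H-f$, the graph $H-f-v$ has no perfect matching. ∎

*Proof of Theorem B.* One direction is Lemma 2. For the other, let $H=G-h$ be minimally factor-critical, and suppose that a removable class $R$ has no edge incident with $h$. Choose $f\in R$ and take $v$ as in Lemma 4. Since $v$ has degree two in $H$, it is adjacent to $h$. The edge $hv$ belongs to $G-R$ and depends on $f$, so it lies in no perfect matching of $G-R$. This contradicts the removability of $R$. ∎
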